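\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\vt}{\vartheta}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\uu}{\underline{u}}
\newcommand{\uv}{\underline{v}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\loc}{\textnormal{loc}}
\numberwithin{equation}{section}

\begin{document}
\title[The Lane-Emden system on Lipschitz domains]{Positive solutions of the nearly critical Lane-Emden system on Lipschitz domains}
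\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of $-\Delta u=v^p$, $-\Delta v=u^q$ with zero boundary values on a bounded Lipschitz domain in $\R^N$, $N\ge3$, as $(p,q)$ tends from the subcritical side to an arbitrary point of the critical hyperbola. A sequence of solutions with bounded energy is either compact or splits into finitely many bubbles of comparable sizes at distinct interior points, and we find the equations for their rates and locations. Kim and Moon proved this for smooth convex domains, $N\ge4$, and $p>\max\{1,\frac3{N-2}\}$. We then examine whether the energy bound is needed. It holds automatically if the domain has small Lipschitz constant (for instance, if it is $C^1$) or is star-shaped with respect to a ball (for instance, if it is convex). In general it can fail: for $N\ge4$ and $p=q$, we construct a Lipschitz domain carrying solutions with arbitrarily many bubbles, which accumulate at a boundary point.
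\end{abstract}
\maketitle

\section{Introduction}
This paper is about the Lane-Emden system
\begin{equation}\label{LE}
\begin{cases}
-\Delta u=v^p,\quad -\Delta v=u^q&\text{in }\Omega,\\
u,\,v>0&\text{in }\Omega,\\
u=v=0&\text{on }\pa\Omega
\end{cases}
\end{equation}
on a bounded domain $\Omega\subset\R^N$, $N\ge3$, when
\[\e:=\frac N{p+1}+\frac N{q+1}-(N-2)\ge0\]
is small. The curve $\e=0$ is the critical hyperbola. Solutions belong to $C^2(\Omega)\cap C(\overline\Omega)$, and their energy is
\[\cE=\int_\Omega v^{p+1}=\int_\Omega u^{q+1}=\int_\Omega\nabla u\cdot\nabla v.\]
Our aim is to find out what must be assumed about $\Omega$ and $\cE$ in order to describe the solutions as $\e\to0$.

\subsection{History and motivation}
For the scalar equation on a smooth domain, Han \cite{H} and Rey \cite{R1} described the least energy solutions, and Bahri, Li and Rey \cite{BLR} those with several bubbles. The Kelvin transform and moving planes keep these bubbles away from the boundary. Pistoia and Rey \cite{PR} showed that a bubble can approach the boundary of a suitable singular domain.

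The system has no useful Kelvin transform. Guerra \cite{G} treated least energy solutions on convex domains for $p\ge1$, and Choi and Kim \cite{CK} extended this to all smooth domains and to $p<1$. Solutions with several bubbles were constructed by Kim and Pistoia \cite{KP}. Kim and Moon \cite[Theorems 1.2--1.4]{KM} described all families of bounded energy, provided that $\Omega$ is smooth and convex, $N\ge4$, and $p\in(\max\{1,\frac3{N-2}\},\frac{N+2}{N-2})$ is fixed. They asked whether convexity and the restrictions on $N$ and $p$ can be removed.

They also observed that their energy bound would be unnecessary if the entire solutions of the critical system were classified without an integrability condition. Guo, Hu, Peng and Yuan \cite{GHPY} have now obtained this classification, building on the proof of the Lane-Emden conjecture in \cite{OA}. It is the starting point of our interior analysis. The main difficulty here lies at the boundary, where the answer turns out to depend on the size of the Lipschitz constant.

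\subsection{Main theorems}
A Lipschitz domain is one that lies, near each boundary point, above the graph of a Lipschitz function in suitable orthonormal coordinates.

\begin{assum}\label{ass}
$N\ge3$ and $\Omega\subset\R^N$ is a bounded Lipschitz domain. The point $(p_0,q_0)$ lies on the critical hyperbola and $0<p_0\le q_0$, so that $p_0\in(\frac2{N-2},\frac{N+2}{N-2}]$. The pair $(u_n,v_n)$ solves \eqref{LE} with exponents $(p_n,q_n)\to(p_0,q_0)$, and $\e_n\ge0$.
\end{assum}

The scaling exponents are $\alpha=\frac{2(p+1)}{pq-1}$ and $\beta=\frac{2(q+1)}{pq-1}$. Subscripts $n$ and $0$ refer to $(p_n,q_n)$ and $(p_0,q_0)$. Let $K$ be the fundamental solution of $-\Delta$ and $G$ the Green's function of $\Omega$. The standard bubble $(U,V)$ is the radial ground state in $\R^N$ with exponents $(p_0,q_0)$ and $U(0)=1$. We put
\[A_1=\int_{\R^N}U^{q_0},\qquad E_0=\int_{\R^N}V^{p_0+1},\qquad U_p=K*V^p.\]

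The first theorem shows that an energy bound alone gives the multi-bubble description.

\begin{thm}\label{T1}
Let Assumption \ref{ass} hold and $\sup_n\cE_n<\infty$. Along a subsequence, either $(u_n,v_n)$ converges uniformly to a solution of \eqref{LE} with exponents $(p_0,q_0)$, or there are distinct points $\xi_1,\dots,\xi_k\in\Omega$ and critical points $x_{in}\to\xi_i$ of $u_n$ with the following properties.

\noindent\textnormal{(1)} $u_n,v_n\to0$ locally uniformly in $\overline\Omega\setminus\{\xi_1,\dots,\xi_k\}$, and $v_n^{p_n+1}dx\rightharpoonup E_0\sum_i\delta_{\xi_i}$.

\noindent\textnormal{(2)} The scales $\mu_{in}=u_n(x_{in})^{-1/\alpha_n}$ tend to $0$, $\mu_{in}/\mu_{1n}\to t_i\in(0,\infty)$, and
\[\big(\mu_{in}^{\alpha_n}u_n(x_{in}+\mu_{in}\,\cdot),\ \mu_{in}^{\beta_n}v_n(x_{in}+\mu_{in}\,\cdot)\big)\to(U,V)\quad\text{in }C^2_\loc(\R^N).\]

\noindent\textnormal{(3)} Throughout $\Omega$,
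\[u_n\le C\sum_i\mu_{in}^{-\alpha_n}U_{p_n}\Big(\frac{\cdot-x_{in}}{\mu_{in}}\Big),\qquad v_n\le C\sum_i\mu_{in}^{-\beta_n}V\Big(\frac{\cdot-x_{in}}{\mu_{in}}\Big).\]
\end{thm}

To state the conditions on rates and locations, let $\vt=1$ if $p_0<\frac N{N-2}$ and $\vt=0$ otherwise. Set
\[b(\mu)=\mu^{N-2-\beta},\qquad a(\mu)=\begin{cases}b(\mu)^p&\text{if }\vt=1,\\ \mu^{N-2-\alpha}\int_{B(0,1/\mu)}V^p&\text{if }\vt=0.\end{cases}\]
Suppose that $w,z>0$ satisfy, near a point $\xi$ and for some $t_\xi>0$,
\begin{equation}\label{lim}
-\Delta z=m_\xi\delta_\xi,\quad-\Delta w=\vt z^{p_0}+m'_\xi\delta_\xi,\qquad m_\xi=A_1t_\xi^{\alpha_0},\quad m'_\xi=(1-\vt)t_\xi^{\beta_0}.
\end{equation}
Their singular parts are $z_\xi=m_\xi K(\cdot-\xi)$ and $w_\xi=K*(\vt z_\xi^{p_0}+m'_\xi\delta_\xi)$. Let $\nabla^\circ f(\xi)$ be the gradient at $0$ of the odd part $f^o(x)=\frac12(f(\xi+x)-f(\xi-x))$, and define
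\[\cD_\xi=-\alpha_0m_\xi(w-w_\xi)(\xi)-\beta_0m'_\xi(z-z_\xi)(\xi),\qquad\cF_\xi=m_\xi\nabla^\circ w(\xi)+m'_\xi\nabla^\circ z(\xi).\]
These are well defined by Lemma \ref{flux}.

\begin{thm}\label{T2}
In the blow-up case of Theorem \ref{T1}, let $t_{\xi_i}=t_i$, and let $a_n=a(\mu_{1n})$, $b_n=b(\mu_{1n})$ be computed with the exponents $(p_n,q_n)$. Locally uniformly in $\overline\Omega\setminus\{\xi_1,\dots,\xi_k\}$,
\[\frac{v_n}{b_n}\to z=\sum_im_{\xi_i}G(\cdot,\xi_i),\qquad\frac{u_n}{a_n}\to w=\vt\int_\Omega G(\cdot,y)z^{p_0}(y)\,dy+\sum_im'_{\xi_i}G(\cdot,\xi_i).\]
Moreover, $\cF_{\xi_i}=0$ and $\cD_{\xi_i}=E_0\lim_n\e_n/(a_nb_n)$ for every $i$.
\end{thm}

The third theorem removes the energy bound on two classes of domains.

\begin{thm}\label{T3}
There is $L_0=L_0(N,p_0)>0$ such that Assumption \ref{ass} implies $\sup_n\cE_n<\infty$ in each of the following cases.

\noindent\textnormal{(1)} $\pa\Omega$ is locally given by graphs with Lipschitz constant at most $L_0$.

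\noindent\textnormal{(2)} $\Omega$ is star-shaped with respect to every point of some ball.

\noindent In particular, Theorems \ref{T1} and \ref{T2} apply to all solutions on every bounded $C^1$ domain and on every bounded convex domain.
\end{thm}

One might expect the same on every Lipschitz domain. The last theorem shows that this is false.

\begin{thm}\label{T4}
For each $N\ge4$ there are a bounded Lipschitz domain $\Omega$ with $0\in\pa\Omega$ and infinitely many integers $k$ with the following property. For $p=q$ and all $\e\in(0,\e(k))$, system \eqref{LE} has a solution with $u=v$. Along a subsequence of any sequence $\e\to0$, these solutions concentrate at exactly $k$ points, one of which lies in $B(0,1/k)$.

Consequently, some sequence satisfying Assumption \ref{ass} has $\cE_n\to\infty$ and is unbounded in every neighborhood of the boundary point $0$.
\end{thm}

\begin{remark}
(1) On smooth domains, the bound on $\cE$ is equivalent to the Sobolev bound assumed in \cite{KM}. Thus Theorems \ref{T1} and \ref{T2} answer the questions of \cite[Remark 1.6]{KM} recalled above, as far as the multi-bubble description and the equations for rates and locations are concerned. We do not count the blow-up points on convex domains.

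\noindent(2) By \cite{PR}, Theorem \ref{T1} needs some regularity of $\pa\Omega$. By Theorem \ref{T4}, the smallness in Theorem \ref{T3} (1) cannot be dropped. Our example is limited to $p=q$ and $N\ge4$; we have no such example for $p_0\ne q_0$ or $N=3$.

\noindent(3) The interior analysis follows the scheme of Schoen and Li \cite{L}, as does \cite{KM}. We combine it with the rescaling argument of \cite{PQS} and the radius of influence used by Druet and Hebey \cite{DH}. The Rellich identity with a transversal field is a classical tool on Lipschitz domains \cite{JK}, and Pohozaev identities were used against boundary blow-up in \cite{CK}. The reduced energy in Section \ref{S5} is that of \cite{BLR}. Trapping bubbles by shaping the domain appears in \cite{MP,PR,KP}.
\end{remark}

\subsection{Structure of the paper}
Section \ref{S2} collects the preliminary estimates, and Section \ref{S3} contains the interior analysis. In Section \ref{S4}, a bubble approaching the boundary yields an equilibrium of point sources in an epigraph. No such equilibrium exists if the sources are finite in number or the epigraph is a half-space, and this leads to Theorems \ref{T1}--\ref{T3}. Section \ref{S5} proves Theorem \ref{T4}.

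\subsection{Notations}
We write $d=\dist(\cdot,\pa\Omega)$, $\lambda=u^{1/\alpha}$ and $M=u^{1/\alpha}+v^{1/\beta}$. Rescaling by $r$ means passing to $(r^\alpha u(x_0+r\,\cdot),r^\beta v(x_0+r\,\cdot))$. The pair $(p,q)$ is always close to $(p_0,q_0)$ with $\e\ge0$, and constants $c,C>0$ are uniform in such pairs. We write $f\simeq g$ if $cg\le f\le Cg$, and often omit the index $n$. Note that
\[\beta p=\alpha+2,\qquad\alpha q=\beta+2,\qquad\alpha+\beta=N-2+\e',\quad\text{where }\e'=\frac{N\e}{2-\e}.\]

\section{Preliminary results}\label{S2}
\subsection{The standard bubble}
We use the following classification.

\begin{thm}[{\cite[Theorem 1.1]{GHPY}}]\label{class}
Every positive $C^2$ solution of $-\Delta u=v^{p_0}$, $-\Delta v=u^{q_0}$ in $\R^N$ is a translation and rescaling of $(U,V)$.
\end{thm}

We have $U=K*V^{p_0}$ and $V=K*U^{q_0}$, the origin is the only critical point of $U$, and $V/K\to A_1$ at infinity \cite{HV}. By Newton's formula, $r^{N-2}U_p(r)$ is increasing and is comparable to $\int_{B(0,r)}V^p$ for $r\ge1$. The number $\gamma_0=\min\{N-2,(N-2)p_0-2\}$ satisfies $q_0\gamma_0\ge N+2$. Hence $U_p\to U$ locally uniformly as $p\to p_0$, and
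\begin{equation}\label{decay}
U_p^q(y)\le C(1+|y|)^{-N-3/2}.
\end{equation}
As $\mu\to0$ and $(p,q)\to(p_0,q_0)$,
\begin{equation}\label{ab}
a\simeq\mu^{-\alpha}U_p(1/\mu),\qquad b\simeq\mu^{-\beta}V(1/\mu),\qquad a^q/b\to0,\qquad b^p/a\to\vt.
\end{equation}
Indeed, $a^q/b\simeq\mu^{-N}U_p^q(1/\mu)$, and for $\vt=0$ Fatou's lemma gives $a/b^p\ge c\int_\mu^1s^{N-1-(N-2)p}ds\to\infty$. The last fact also shows that
\begin{equation}\label{slow}
\int_{B(0,r/\mu)}V^p\Big/\int_{B(0,1/\mu)}V^p\to1\quad\text{for each }r>0,\text{ if }\vt=0.
\end{equation}

\subsection{Harnack-type estimates}
A positive superharmonic function $f$ on $B(x,2r)$ satisfies
\begin{equation}\label{wh}
r^{-N}\int_{B(x,r)}f+r^{2-N}\int_{B(x,r)}|\Delta f|\le C\inf_{B(x,r)}f.
\end{equation}
Since $pq>1$, the infima $\uu,\uv$ of a positive solution on $B(x,r)$ therefore obey
\begin{equation}\label{inf}
r^2\uv^p\le C\uu,\qquad r^2\uu^q\le C\uv,\qquad\uu\le Cr^{-\alpha},\qquad\uv\le Cr^{-\beta}.
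\end{equation}
The next lemma does not require $p\ge1$.

\begin{lemma}\label{har}
\textnormal{(1)} Let $(u,v)$ be a positive solution in $B(0,2r)$ with $M\le A/r$. On $B(0,r)$ we have $\sup u\le C\inf u$, $\sup v\le C\inf v$, and
\[r|\nabla u|+r^2v^p\le Cu,\qquad r|\nabla v|+r^2u^q\le Cv.\]
\textnormal{(2)} Let $D=\{x_N>\varphi(x_1,\dots,x_{N-1})\}$, where $\varphi$ is $L$-Lipschitz and $\varphi(0)=0$. There is $R_0=R_0(L)$ such that a positive solution in $D\cap B(0,R_0r)$ which vanishes on $\pa D$ and has $M\le A/r$ satisfies
\[\frac u{u(re_N)}+\frac v{v(re_N)}\le C\Big(\frac{\dist(\cdot,\pa D)}r\Big)^\kappa\quad\text{in }D\cap B(0,r).\]
The constants $C,\kappa>0$ depend only on $N,p_0,A,L$.
\end{lemma}
\begin{proof}
Take $r=1$. In (1), let $\uu,\uv$ be the infima on $B(0,1)$. In (2), let them be the infima on a fixed small ball about $e_N$, and extend $u,v$ by zero. For some $\sigma>0$, the $L^\sigma(B(0,\frac74))$ quasi-norms of $u,v$ are at most $C\uu$, $C\uv$. In (1) this follows from \eqref{wh}. In (2), applying \eqref{wh} along a chain of balls bounds the mean of $u$ on a Whitney ball of radius $\ell$ by $C\ell^{-\Lambda}\uu$, and we take $\sigma<\min\{1,1/\Lambda\}$.

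The local maximum principle gives, for $B(x,2s)\subset B(0,\frac74)$,
\[u(x)\le Cs^{-N/\sigma}\uu+Cs^2\sup_{B(x,s)}v^p,\qquad\sup_{B(x,s)}v\le Cs^{-N/\sigma}\uv+Cs^2\sup_{B(x,2s)}u^q.\]
As $\uv^p\le C\uu$ and $u^{pq}\le Cu$, we obtain $u(x)\le Cs^{-\Lambda'}\uu+Cs^2\sup_{B(x,2s)}u$ for some $\Lambda'$. Choose $s$ to be a small multiple of $\frac74-|x|$, multiply by $(\frac74-|x|)^{\Lambda'}$, and absorb the last term. This gives $u\le C\uu$ on $B(0,\frac53)$, and then $v\le C\uv+C\uu^q\le C\uv$ on $B(0,\frac32)$. Thus $v^p\le C\uu$ and $u^q\le C\uv$ there. The interior gradient estimate and the boundary H\"older estimate finish the proof.
\end{proof}

\subsection{Local Pohozaev identities}
For a solution, set
\begin{align*}
T&=\nabla u\otimes\nabla v+\nabla v\otimes\nabla u-\Big(\nabla u\cdot\nabla v-\frac{v^{p+1}}{p+1}-\frac{u^{q+1}}{q+1}\Big)I,\\
J&=Tx+\Big(\frac N{p+1}-\e\Big)v\nabla u+\frac N{q+1}u\nabla v.
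\end{align*}
Direct differentiation gives (cf.\ \cite{Mi})
\begin{equation}\label{poh}
\operatorname{div}T=0,\qquad\operatorname{div}J=\e v^{p+1}.
\end{equation}
For $(w,z)$ as in \eqref{lim}, define $T_0,J_0$ by the same formulas with $(p,q)=(p_0,q_0)$, replacing the two potential terms by $\vt z^{p_0+1}/(p_0+1)$. Both are divergence free away from $\xi$.

\begin{lemma}\label{flux}
Let \eqref{lim} hold near $\xi=0$. For small $r$,
\[\int_{\pa B(0,r)}J_0\cdot\nu=\cD_\xi,\qquad\int_{\pa B(0,r)}T_0\nu=-\cF_\xi.\]
\end{lemma}
\begin{proof}
The function $\tilde z=z-z_\xi$ is harmonic, and so is $\tilde w=w-w_\xi$ if $\vt=0$. If $\vt=1$, then $\gamma=(N-2)(p_0-1)<2$, and
\[\Delta\tilde w=O(|x|^{-\gamma}),\qquad\Delta w^o=O(|x|^{1-\gamma}).\]
In both cases $\tilde w$ is continuous, $|x||\nabla\tilde w|\to0$ as $x\to0$, and $w^o\in C^1$.

The fluxes do not depend on $r$, so we let $r\to0$. For the pair $(w_\xi,z_\xi)$, the flux of $J_0$ is both constant and homogeneous of degree $-\gamma_0$, hence zero. Of the remaining terms, only $\alpha_0\tilde w\,\pa_\nu z_\xi+\beta_0\tilde z\,\pa_\nu w_\xi$ has a nonzero limit, and it gives $\cD_\xi$.

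Only the odd part of $T_0$ contributes to the second flux. If $\vt=1$, the terms containing $z^o$ are $O(r^{1-(N-2)p_0})=o(r^{1-N})$. In either case the limit comes from $\nabla w^o\,\pa_\nu z_\xi+\nabla z^o\,\pa_\nu w_\xi$ and equals $-\cF_\xi$.
\end{proof}

\begin{definition}
A \emph{balanced configuration} in a domain $D$ consists of a nonempty set $\Sigma$ of poles without accumulation points in $D$, numbers $t_\xi>0$ for $\xi\in\Sigma$, and positive functions $w,z$ such that
\[-\Delta z=\sum_{\xi\in\Sigma}m_\xi\delta_\xi,\qquad-\Delta w=\vt z^{p_0}+\sum_{\xi\in\Sigma}m'_\xi\delta_\xi\quad\text{in }D,\]
and $\cD_\xi\ge0$, $\cF_\xi=0$ at every pole.
\end{definition}

\begin{lemma}\label{rigid}
A balanced configuration in $\R^N$ has a single pole $\xi$, and $(w,z)=(w_\xi,z_\xi)$.
\end{lemma}
\begin{proof}
Fix a pole $\xi$. The function $\tilde z=z-z_\xi$ is superharmonic and has nonnegative lower limit at infinity, so $\tilde z\ge0$. The same argument then gives $\tilde w=w-w_\xi\ge0$. Now $\cD_\xi\ge0$ forces $\tilde w(\xi)=m'_\xi\tilde z(\xi)=0$. The strong minimum principle gives $\tilde w\equiv0$, and also $\tilde z\equiv0$ if $\vt=0$. If $\vt=1$, the equation for $\tilde w$ gives $\tilde z\equiv0$.
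\end{proof}

\section{Estimates on distances between blow-up points}\label{S3}
No boundary regularity or energy bound is used in this section.

\subsection{Isolated blow-up points}
\begin{lemma}\label{loc}
If a positive solution has $M\le A/|x|$ in $B(0,2r)$ and $\lambda(0)r\ge c$, then $M\le C\lambda(0)$ in $B(0,r)$.
\end{lemma}
\begin{proof}
Rescale so that $u(0)=1$. By superharmonicity, the minimum of $u$ on each sphere $|x|=s\le r$ is at most $1$. Lemma \ref{har} gives $u\le C$ in $B(0,r)$. We have $v\le C$ for $|x|\ge c$ by hypothesis, and for $|x|\le c$ by the maximum principle.
\end{proof}

\begin{lemma}\label{iso}
Let $(u_n,v_n)$ be positive solutions in $B(0,2r)$ with $(p_n,q_n)\to(p_0,q_0)$. Assume that $\nabla u_n(0)=0$, $M_n\le A/|x|$, and $\mu=1/\lambda_n(0)\to0$. Along a subsequence:

\noindent\textnormal{(1)} The solutions rescaled by $\mu$ converge to $(U,V)$ in $C^2_\loc(\R^N)$.

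\noindent\textnormal{(2)} $u_n\le C\mu^{-\alpha}U_p(\cdot/\mu)$ and $v_n\le C\mu^{-\beta}V(\cdot/\mu)$ in $B(0,r)$.

\noindent\textnormal{(3)} $(u_n/a(\mu),v_n/b(\mu))$ converges in $C^1_\loc(B(0,2r)\setminus\{0\})$ to a balanced configuration with the single pole $\xi=0$ and $t_\xi=1$.

\noindent\textnormal{(4)} $\int_{B(0,r)}v_n^{p+1}\to E_0$ and $E_0\e_n/(ab)\to\cD_\xi$.
\end{lemma}
\begin{proof}
Assertion (1) follows from Lemma \ref{loc} and Theorem \ref{class}.

\medskip\noindent\textbf{Step 1: (2) implies (3) and (4).} By (2), \eqref{ab} and Lemma \ref{har}, the functions $\hat u=u/a$ and $\hat v=v/b$ are locally bounded away from $0$, and are $O(|x|^{2-N})$ in $B(0,r)$. They solve
\[-\Delta\hat u=(b^p/a)\hat v^p,\qquad-\Delta\hat v=(a^q/b)\hat u^q,\]
so they converge to some $(w,z)$ in $L^1_\loc$, and in $C^1_\loc$ away from $0$. By \eqref{decay} and dominated convergence, $u^q/b\rightharpoonup A_1\delta_0$. If $\vt=1$, then $\hat v^p\to z^{p_0}$ in $L^1_\loc$.

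Let $\vt=0$ and $V_\mu=\mu^{-\beta}V(\cdot/\mu)$. By (1), (2) and \eqref{decay}, $K*(u^q\mathbf 1_{B(0,r)})=(1+o(1))V_\mu$ uniformly. This potential differs from $v$ by a function which is harmonic in $B(0,r)$ and is $O(b)$ on the boundary. So $v=(1+o(1))V_\mu+O(b)$ in $B(0,r)$, and \eqref{ab}, \eqref{slow} give $v^p/a\rightharpoonup\delta_0$. Thus \eqref{lim} holds in both cases.

Divide \eqref{poh} by $ab$ and integrate over $B(0,r)$. Lemma \ref{flux} yields $\cF_\xi=0$ and
\[\frac\e{ab}\int_{B(0,r)}v^{p+1}\to\cD_\xi,\]
so $\cD_\xi\ge0$. The integral is $\mu^{-\e'}(E_0+o(1))$, and $ab\simeq\mu^{-\e'}U_p(1/\mu)$. Hence $\e\le CU_p(1/\mu)$, which is bounded by a positive power of $\mu$. It follows that $\mu^{\e'}\to1$, and (4) is proved.

\medskip\noindent\textbf{Step 2: Proof of (2).} Let $\rho_n\le r$ be the largest radius such that the inequalities in (2) hold in $B(0,\rho_n)$ with $C=2$. By (1), $\rho_n/\mu\to\infty$. If $\rho_n$ stays away from $0$, Lemma \ref{har} gives (2).

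Suppose that $\rho_n\to0$, and rescale by $\rho_n$, so that $\mu$ becomes $\mu/\rho_n$. By Lemma \ref{har}, Step 1 applies on every ball and produces a balanced configuration in $\R^N$. It equals $(w_\xi,z_\xi)$ by Lemma \ref{rigid}. By \eqref{ab} and \eqref{slow}, the comparison functions $\mu^{-\alpha}U_p(\cdot/\mu)/a=K*V_\mu^p/a$ and $V_\mu/b$ also converge to $w_\xi$ and $z_\xi$ on the unit sphere. But one of the two inequalities is an equality, with the factor $2$, somewhere on that sphere. This is a contradiction.
\end{proof}

\subsection{Exclusion of bubble accumulation}
\begin{lemma}\label{multi}
Let $(u_n,v_n)$ be positive solutions on open sets $\Omega_n$, with $(p_n,q_n)\to(p_0,q_0)$. Let $D$ be a domain each of whose compact subsets lies in $\Omega_n$ for large $n$. Let $S_n$ be sets of critical points of $u_n$ with $M_n\le C/\dist(\cdot,S_n\cup\pa\Omega_n)$. Assume that, on compact subsets of $D$, the mutual distances in $S_n$ and the values of $\lambda_n$ on $S_n$ are bounded below. Along a subsequence, $S_n$ converges locally to a discrete set $\Sigma\subset D$, and one of the following holds.

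\noindent\textnormal{(a)} $M_n$ is locally bounded in $D$.

\noindent\textnormal{(b)} $\Sigma\neq\emptyset$ and Lemma \ref{iso} applies at each point of $\Sigma$. If $\mu_n$ is the scale at one of them, the scale at $\xi\in\Sigma$ is $(t_\xi+o(1))\mu_n$ with $t_\xi\in(0,\infty)$. The pair $(u_n/a(\mu_n),v_n/b(\mu_n))$ converges in $C^1_\loc(D\setminus\Sigma)$ to a balanced configuration, and $\cD_\xi=E_0\lim\e_n/(a(\mu_n)b(\mu_n))$ for all $\xi\in\Sigma$.
\end{lemma}
\begin{proof}
If $\lambda_n$ is bounded along every convergent sequence of points of $S_n$, Lemma \ref{loc} gives (a). Otherwise Lemma \ref{iso} applies at one point. By Lemma \ref{har}, we then have $v_n\simeq b(\mu_n)\to0$ and $u_n^q\le Cv_n\to0$ locally in $D\setminus\Sigma$.

If $\lambda_n$ were bounded at another point, Lemmas \ref{loc} and \ref{har} would give $u_n\ge c$ near it, which is impossible. So Lemma \ref{iso} applies at all points. Comparing the sizes of $v_n$ shows that the scales are comparable. Finally, $b(t\mu)/b(\mu)\to t^{\alpha_0}$, and $a(t\mu)/a(\mu)\to t^{\beta_0}$ if $\vt=0$. This identifies the masses and gives (b).
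\end{proof}

\begin{prop}\label{sel}
There are $c_0\in(0,1)$ and $C$, depending only on $N$ and $p_0$, with the following property. For $(p,q)$ close to $(p_0,q_0)$, every solution of \eqref{LE} on any bounded domain has a finite set $S$ of critical points of $u$ such that
\[M\le\frac C{\dist(\cdot,S\cup\pa\Omega)},\qquad\lambda(x)d(x)\ge1,\qquad|x-x'|\ge c_0\max\{d(x),d(x')\}\]
for all $x\in S$ and $x'\in S\setminus\{x\}$.
\end{prop}
\begin{proof}
Choose points successively. At each stage, maximize $\lambda$ over the compact set of critical points $x$ with $\lambda(x)\dist(x,S'\cup\pa\Omega)\ge1$, where $S'$ is the set already chosen. The process stops because $\lambda$ is bounded. The resulting set $S$ satisfies $\lambda(x)|x-x'|\ge1$ for distinct $x,x'\in S$, and $\lambda\dist(\cdot,S\cup\pa\Omega)<1$ at every critical point. We prove the two remaining bounds by contradiction, along a sequence with $(p_n,q_n)\to(p_0,q_0)$.

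Suppose that the maximum of $M\dist(\cdot,S\cup\pa\Omega)$ tends to infinity, and let $y$ attain it. Rescaling by $1/M(y)$ at $y$ gives a nontrivial bounded entire solution, which is a bubble by Theorem \ref{class}. Near the center of this bubble, $u$ has a local maximum at which $\lambda\dist(\cdot,S\cup\pa\Omega)\to\infty$. This is impossible.

Suppose next that the minimum of $|x-x'|/\max\{d(x),d(x')\}$ tends to $0$. Rescale so that a minimizing pair has distance $1$. On bounded sets the points of $S$ are then $(1-o(1))$-separated, and Lemma \ref{multi} applies with $D=\R^N$ and $\#\Sigma\ge2$. In case (a) we get a bubble whose first component has two critical points. Case (b) contradicts Lemma \ref{rigid}.
\end{proof}

\section{Estimates near the boundary}\label{S4}
From now on $\Omega$ is Lipschitz, and constants may depend on it. For $x\in S$ put $B_x=B(x,c_0d(x)/10)$. The concentric balls of four times the radius are disjoint. Let $\mathcal O=\Omega\setminus\bigcup_{x\in S}B_x$.

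\subsection{A Rellich estimate}
For $x\in\Omega$, let $\uu(x),\uv(x)$ be the infima on $B(x,d(x)/2)$, and put $\se=d^{N-2}\uu\,\uv$. Proposition \ref{sel}, Lemma \ref{har} and \eqref{wh} give
\begin{equation}\label{out}
u\le C\uu,\qquad v\le C\uv,\qquad|T|+v^{p+1}\le Cd^{-N}\se\quad\text{in }\mathcal O.
\end{equation}

We use the following facts \cite{JK,Ve}. The gradient of the Green potential of a bounded function has a nontangential maximal function in $L^2(\pa\Omega)$, and has nontangential limits a.e., which are normal to $\pa\Omega$. The same holds for $G(\cdot,x)$ away from $x$, and $-\pa_\nu G(\cdot,x)$ is the density of the harmonic measure $\omega^x$. In particular,
\[0<\cB:=\int_{\pa\Omega}\pa_\nu u\,\pa_\nu v\,dS<\infty.\]
Exhausting $\Omega$ by subdomains as in \cite{Ve} and using \eqref{poh}, we have for smooth vector fields $X$
\begin{equation}\label{rel}
\int_{\pa\Omega}\pa_\nu u\,\pa_\nu v\,(X\cdot\nu)\,dS=\int_\Omega T:\nabla X.
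\end{equation}

\begin{prop}\label{rellich}
We have $\cB\le C$ and $\se\le Cd$ in $\Omega$. For every $\delta>0$,
\begin{equation}\label{layer}
\int_{\{d<\delta\}}d^{-N}\se+\sum_{x\in S,\ d(x)<\delta}\se(x)\le C\delta\cB.
\end{equation}
\end{prop}
\begin{proof}
By the maximum principle, $u\ge c\,d(x)^{N-2}\uu(x)G(\cdot,x)$ outside $B(x,d(x)/2)$, and likewise for $v$. The set $\Delta_x=\pa\Omega\cap B(x,4d(x))$ has $\omega^x(\Delta_x)\ge c$ and $|\Delta_x|\le Cd(x)^{N-1}$. Thus the Cauchy-Schwarz inequality gives
\begin{equation}\label{low}
\int_{\Delta_x}\pa_\nu u\,\pa_\nu v\,dS\ge c\,d(x)^{2N-4}\uu(x)\uv(x)\frac{\omega^x(\Delta_x)^2}{|\Delta_x|}\ge c\,\frac{\se(x)}{d(x)}.
\end{equation}
By Fubini's theorem and the separation of $S$, the layer $\{\delta/2\le d<\delta\}$ contributes at most $C\delta\cB$ to the left side of \eqref{layer}. Summing over dyadic layers proves \eqref{layer}.

Choose a smooth field $X$ with $X\cdot\nu\ge c$ a.e.\ on $\pa\Omega$. Modify it in the double of each $B_x$ so that it equals the constant $X(x)$ on $B_x$. This can be done with $|\nabla X|\le C$, and the bubbles then do not contribute to \eqref{rel}. By \eqref{inf}, $\se\le Cd^{-\e'}$. Hence \eqref{out}, \eqref{rel} and \eqref{layer} give
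\[\cB\le C\int_{\mathcal O}d^{-N}\se\le C\delta\cB+C_\delta.\]
Taking $\delta$ small yields $\cB\le C$. Now \eqref{low} yields $\se\le Cd$.
\end{proof}

\begin{cor}\label{small}
\textnormal{(1)} For each $\eta>0$ there is $\delta>0$ such that $Md\le\eta$ on $\mathcal O\cap\{d<\delta\}$, and $\lambda d\ge1/\eta$ on $S\cap\{d<\delta\}$.

\noindent\textnormal{(2)} There is $r_0>0$ such that if $\zeta\in\pa\Omega$, $r\le r_0$, and $B(\zeta,r)$ meets none of the balls $B_x$, then $M\le8/r$ in $\Omega\cap B(\zeta,r/2)$.
\end{cor}
\begin{proof}
(1) By \eqref{inf} and Proposition \ref{rellich},
\[(d^\alpha\uu)^{q+1}+(d^\beta\uv)^{p+1}\le Cd^{\e'}\se\le Cd.\]
With \eqref{out}, this gives the first claim. If $x\in S$ and $\lambda(x)d(x)\le1/\eta$, Lemmas \ref{loc} and \ref{har} and \eqref{wh} give $d(x)^\alpha\uu(x)\ge c_\eta$. This is impossible for small $d(x)$.

(2) Suppose that $(r-|x-\zeta|)M(x)$ has a maximum larger than $4$, attained at $x$. After rescaling, $M(x)=1$, $M\le2$ on $\Omega\cap B(x,2)$, and $d(x)\le\eta$ by (1). The boundary H\"older estimate gives $u(x)+v(x)\le C\eta^\kappa$, a contradiction for small $\eta$.
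\end{proof}

\subsection{Exclusion of boundary blow-up}
Let $S_n$ be the set associated with $(u_n,v_n)$.

\begin{lemma}\label{blow}
If $\min_{S_n}d\to0$, there is a balanced configuration in a Lipschitz epigraph $D$ which vanishes continuously on $\pa D$. It has at most $\limsup\#S_n$ poles, and $\min_\Sigma\dist(\cdot,\pa D)$ is attained and equals $1$.
\end{lemma}
\begin{proof}
Let $x_n\in S_n$ be closest to $\pa\Omega$. Rescale by $d(x_n)$ at a nearest boundary point, in graph coordinates. Along a subsequence the domains converge to an epigraph $D$. The points of $S_n$ are now $c_0$-separated and at distance at least $1$ from the boundary. By Corollary \ref{small} (1), $\lambda_n(x_n)\to\infty$, so case (b) of Lemma \ref{multi} holds.

By Corollary \ref{small} (2), $M_n$ is bounded in a strip of fixed width along the boundary. Lemma \ref{har} (2) then shows that $u_n/a$ and $v_n/b$ have locally uniform H\"older decay at the boundary.
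\end{proof}

\begin{lemma}\label{none}
No balanced configuration in a Lipschitz epigraph $D$ vanishes continuously on $\pa D$ if

\noindent\textnormal{(1)} $\Sigma$ is finite, or

\noindent\textnormal{(2)} $D=\{x_N>0\}$ and $e_N\in\Sigma\subset\{x_N\ge1\}$.
\end{lemma}
\begin{proof}
Here $G$ is the Green's function of $D$, $0\in\pa D$, and $p=p_0$. Since $D-se_N\supset D$ for $s>0$, the quantity $G(x+se_N,y+se_N)$ is nondecreasing in $s$, and it tends to $K(x-y)>G(x,y)$. Hence
\[Z(x,y)=(\pa_{x_N}+\pa_{y_N})G(x,y)\]
is nonnegative and not identically zero. The singularities cancel, so $Z$ is harmonic in each variable. Therefore $Z>0$ on $D\times D$.

By the boundary Harnack principle \cite[Chapter 11]{CS}, every nonnegative harmonic function in $D$ that vanishes continuously on $\pa D$ is a multiple of
\[h=\lim_{s\to\infty}\frac{G(\cdot,se_N)}{G(e_N,se_N)}.\]
For fixed $s'>0$, Harnack's inequality gives $G(e_N,(s+s')e_N)/G(e_N,se_N)\to1$. The monotonicity of $G$ therefore implies $\pa_Nh\ge0$. By the Riesz decomposition,
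\[z=z_1+c_1h,\qquad w=w_1+c_2h,\qquad c_1,c_2\ge0,\]
where $z_1,w_1$ are the Green potentials of $-\Delta z$ and $-\Delta w$.

\medskip\noindent(1) We show that $\sum_\xi\cF_\xi\cdot e_N>0$. The terms with $h$ are nonnegative. If $\vt=0$, the others add up to $\sum_{\xi,\zeta}m_\xi m'_\zeta Z(\xi,\zeta)>0$.

Let $\vt=1$. Put $D_r=D\setminus\bigcup_\xi B(\xi,r)$, and let $\chi_R$ be a standard cutoff equal to $1$ on $B(0,R)$ and supported in $B(0,2R)$. The odd part of $z^p$ at a pole is $O(|x-\xi|^{1-\gamma})$ with $\gamma<2$, so
\begin{align*}
\sum_\xi m_\xi\pa_N^\circ w_1(\xi)&=\lim_{r\to0}\lim_{R\to\infty}\int_{D_r}\chi_Rz^p\sum_\xi m_\xi\pa_{y_N}G(x,\xi)\,dx\\
&=\lim_{r\to0}\lim_{R\to\infty}\int_{D_r}\chi_Rz^p\Big(\sum_\xi m_\xi Z(x,\xi)-\pa_Nz_1\Big)dx.
\end{align*}
The function $\Theta=(z^{p+1}-(c_1h)^{p+1})/(p+1)$ vanishes on $\pa D$ and satisfies
\[0\le\Theta\le z^pz_1,\qquad\pa_N\Theta=z^p\pa_Nz_1+(z^p-(c_1h)^p)c_1\pa_Nh\ge z^p\pa_Nz_1.\]
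Its gradient is locally square integrable up to $\pa D$ by Caccioppoli's inequality. We integrate $\int_{D_r}\chi_R\pa_N\Theta$ by parts. The term with $\pa_N\chi_R$ tends to $0$, because the finiteness of $w_1$ makes $z^pz_1$ integrable at infinity. By parity, the terms on the small spheres are $O(r^{N-(N-2)p})\to0$. Hence
\[\sum_\xi m_\xi\pa_N^\circ w_1(\xi)\ge\int_Dz^p\sum_\xi m_\xi Z(\cdot,\xi)>0.\]

\medskip\noindent(2) Now $h=x_N$. Let $x^*$ and $\bar x$ be the reflections of $x$ in $\{x_N=1\}$ and $\{x_N=0\}$. Suppose that a measure $\sigma\ge0$ on $D$ has a potential $G\sigma\not\equiv\infty$ and satisfies $\sigma\le\sigma^*$ in $\{x_N<1\}$. For $0<x_N<1$,
\begin{equation}\label{refl}
G\sigma(x^*)\ge G\sigma(x)+\int\big(K(x-\bar y)-K(x^*-\bar y)\big)\,d\sigma(y).
\end{equation}
For compactly supported $\sigma$ this holds because $G(x,y)=K(x-y)-K(x-\bar y)$ and $K*\sigma(x^*)\ge K*\sigma(x)$. In general, restrict $\sigma$ to $B(e_N,R)$ and let $R\to\infty$. The integrand in \eqref{refl} is positive. If $\sigma\ne0$, the integral is at least $cs$ at $x=(1-s)e_N$ for small $s$.

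Applied to $\sigma=-\Delta z$, this gives $z(x^*)\ge z(x)$ in the slab and $\pa^\circ_Nz(e_N)>0$. It therefore applies also to $\sigma=-\Delta w$, and gives $\pa_N^\circ w(e_N)>0$. This contradicts $\cF_{e_N}=0$.
\end{proof}

\subsection{Proof of Theorems \ref{T1}--\ref{T3}}
\begin{prop}\label{end}
If the sets $S_n$ stay away from $\pa\Omega$, then the conclusions of Theorems \ref{T1} and \ref{T2} hold. In particular, the energy is bounded along a subsequence.
\end{prop}
\begin{proof}
The separation in Proposition \ref{sel} bounds $\#S_n$, and Corollary \ref{small} (2) bounds $M_n$ near $\pa\Omega$. Apply Lemma \ref{multi} with $D=\Omega$.

In case (a), the solutions are uniformly bounded and equicontinuous on $\overline\Omega$. Their limit is nontrivial, because $\|u_n\|_\infty\le C\|u_n\|_\infty^{p_nq_n}$.

In case (b), Lemma \ref{har} (2) gives $u_n\le Ca_nd^\kappa$ and $v_n\le Cb_nd^\kappa$ near $\pa\Omega$. So $w$ and $z$ vanish on $\pa\Omega$ and are given by the formulas of Theorem \ref{T2}. All other assertions follow from Lemmas \ref{iso} and \ref{multi} and from \eqref{ab}.
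\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
For $x\in S_n$, Lemmas \ref{loc} and \ref{har} give $u_n\ge c\lambda(x)^\alpha$ on a ball $B(x,c/\lambda(x))\subset B_x$. Hence $\int_{B_x}u_n^{q+1}\ge c\lambda(x)^{\e'}\ge c$, and the energy bound controls $\#S_n$. By Lemmas \ref{blow} and \ref{none} (1), the sets $S_n$ stay away from $\pa\Omega$. Apply Proposition \ref{end}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(1) By Proposition \ref{end}, applied to subsequences, it suffices to find $L_0$ for which $S_n$ stays away from $\pa\Omega$. Suppose there is none. For each $j$ there is then a domain with local Lipschitz constant at most $1/j$, and a sequence on it with $\min_{S_n}d\to0$.

Choose one solution from the $j$-th sequence, so far along that its exponents are within $1/j$ of $(p_0,q_0)$ and the following hold after the rescaling of Lemma \ref{blow}: the domain is an epigraph in $B(0,j)$, and both parts of Corollary \ref{small} apply there, with $\eta=1/j$. The constants in Proposition \ref{sel} and Lemma \ref{har} are independent of $j$. So the proof of Lemma \ref{blow} applies to this diagonal sequence, and $D$ is a half-space. This contradicts Lemma \ref{none} (2).

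(2) Place the center of the ball at $0$, so that $x\cdot\nu\ge c$ a.e.\ on $\pa\Omega$. Taking $X=x$ in \eqref{rel} gives $c\cB\le\e\cE$. In particular, $\e>0$. Integrating \eqref{poh} over $B_x$, with origin at $x$, and using Lemma \ref{har} and \eqref{wh} on $\pa B_x$, we get
\[\e\int_{B_x}v^{p+1}\le C\se(x)\qquad(x\in S).\]
By \eqref{layer}, the balls with $d(x)<\delta$ contribute at most $C\delta\cB$ to $\e\cE$. The other balls are bounded in number and carry energy at most $C_\delta$, by Lemmas \ref{loc} and \ref{iso} (4). The energy in $\mathcal O$ is bounded by \eqref{out} and Proposition \ref{rellich}. Thus
\[\e\cE\le C\delta\cB+C_\delta\e\le C\delta\,\e\cE+C_\delta\e.\]
Taking $\delta$ small bounds $\cE$.
\end{proof}

\section{Existence results}\label{S5}
We now prove Theorem \ref{T4}. The bubbles will form a geometric chain in a plane. Each is drawn by its predecessor into a narrow notch in a thin wall. We adjust the distance between the first two so that the infinite chain has zero interaction energy.

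\subsection{The domain}
Let $N\ge4$. Write $x=(x',x'')$ with $x'=(x_1,x_2)$, identify $\R^2$ with $\{x''=0\}$, and let $\HH=\{x_2>0\}$. We denote the Robin function by $\tau(x)=H(x,x)$, where $H=K-G$. A superscript $\HH$ refers to the half-space.

Put $\xi_1=(1,1)$ and $\xi_0=(1+t,1)$ for $t\in[t_-,t_+]$. Let $O_0,O_1$ be the open discs in $\R^2$ of radius $t_-/10$ about these points. Fix $t_-<1$ small and then $t_+$ large, depending only on $N$, so that
\begin{equation}\label{tpm}
G^\HH(\xi_0,\xi_1)>2\tau^\HH(\xi_1)\ \text{ if }t=t_-,\qquad\sup_{O_0\times O_1}G^\HH<\tfrac12\inf_{O_0\cup O_1}\tau^\HH\ \text{ if }t=t_+.
\end{equation}
We next choose $\rho$ small and then $R$ large. Unless marked otherwise, the constants $c,C$ in the next two subsections depend only on $N$. Let $\theta=\rho^{N/2}$, $\ell_0=\ell_1=1$, and
\[\mathcal K=\{s(-1,\kappa):s>0,\ \rho^2<\kappa<2\rho^2\}.\]
For $j\ge2$, put
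\[\ell_j=\rho^{j-1},\qquad\xi_j=\ell_j(1,1),\qquad O_j=(\xi_j+\mathcal K)\cap\{x_1\ge\ell_j/2\}.\]
The \emph{end} of the triangle $O_j$ is its side on $\{x_1=\ell_j/2\}$. Let $\varsigma$ be the signed distance to the planar set
\[\omega=O_0\cup O_1\cup\{x_1<0\}\cup\bigcup_{j\ge2}(\xi_j+\mathcal K),\]
negative inside, and define
\[\Omega=\{|x_1|<R,\ 0<x_2<R,\ |x''|<R,\ |x''|>\varsigma(x')/R\}.\]
This set is invariant under rotations and reflections of $x''$. It is connected, since each point can be joined to $\{|x''|=R/2\}$. Also $0\in\pa\Omega$, $O_j\subset\Omega$, and $\overline{O_j}\setminus O_j\subset\pa\Omega$.

The domain $\Omega$ is Lipschitz, uniformly in $t$. It suffices to find, near each boundary point, a direction along which all the active defining inequalities improve at a positive rate. This is clear if the last inequality is inactive. If it is active and $x''\ne0$, take $x''/|x''|$ plus the inner normals of the active faces. If $x''=0$, then $x'\in\pa\omega$. Take the inner normal on the two circles, $(-1,-1)$ at $(0,R)$, and $e=(-1,\frac32\rho^2)$ everywhere else, including the origin. The direction $e$ works because it is interior to $\mathcal K$, it increases $x_2$, and $\omega\setminus(O_0\cup O_1)$ is invariant under addition of $\mathcal K$.

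The kernel $\Xi=G^\HH-G$ is nonnegative. It is also positive semidefinite by the Dirichlet principle, so
\begin{equation}\label{cs}
\Xi(x,y)^2\le\Xi(x,x)\,\Xi(y,y)\le\Xi(x,x)\,\tau(y).
\end{equation}
Fix test points $y_0=\xi_0$, $y_1=\xi_1$, and $y_j=\xi_j+\ell_je/4$ for $j\ge2$. Then
\begin{equation}\label{thin}
\ell_j^{N-2}\,\Xi(y_j,y_j)\to0\quad\text{as }R\to\infty,\text{ uniformly in }j\text{ and }t.
\end{equation}
Indeed, for some $r_1=r_1(\rho)>0$, the domain $\Omega/\ell_j$ contains the set defined like $\Omega$ with $|x'-y_j/\ell_j|-r_1$ in place of $\varsigma$. These sets increase with $R$ to $\HH$ minus a subset of $\{x''=0\}$. That subset is polar because $N\ge4$.

\subsection{The reduced energy}
A \emph{chain} is a family $(s_j,z_j)_{j=0}^n$ with $s_j\ge0$ and $z_j\in O_j$. Put
\begin{gather*}
\tau_j=\ell_j^{N-2}\tau(z_j),\qquad\Gamma_{ij}=(\ell_i\ell_j)^{\frac{N-2}2}G(z_i,z_j),\\
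Q_n=\sum_j\tau_js_j^2-\sum_{i\ne j}\Gamma_{ij}s_is_j,\qquad\Psi_n=Q_n-\sum_j\log s_j.
\end{gather*}
Write $\bar\imath=\max\{i,1\}$. The explicit formula for $G^\HH$ gives
\begin{equation}\label{size}
\tau_j\ge\tau_j^\HH\simeq1,\qquad\Gamma_{ij}\le\Gamma_{ij}^\HH\simeq\theta^{j-\bar\imath}\quad(i<j).
\end{equation}
For small $\rho$, the part of $Q_n$ with indices $j\ge1$ is therefore diagonally dominant, and
\begin{equation}\label{coer}
Q_n\ge\tfrac14\sum_j\tau_js_j^2-Cs_0^2.
\end{equation}
Let $r_n(t)=\inf\{Q_n:s_0=1\}$, which is nonincreasing in $n$.

\begin{lemma}\label{tune}
For large $R$ there is $t\in(t_-,t_+)$ such that $r_n(t)>0$ for all $n$ and $r_n(t)\to0$.
\end{lemma}
\begin{proof}
The domains vary continuously with $t$ and satisfy a uniform exterior cone condition. Hence $G$ and $\tau$ depend continuously on $t$, locally uniformly, and $\tau\to\infty$ at the boundary uniformly in $t$. By \eqref{coer}, in a nearly minimizing chain $z_0$ stays away from the boundary. Any other point that approaches the boundary has $s_j\to0$ and can be discarded. It follows that $r_n$ is continuous.

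For fixed positions and $s_0=1$, the optimal amplitudes solve $\tau_js_j=\sum_{i\ne j}\Gamma_{ij}s_i$ for $j\ge1$. By \eqref{size} they satisfy $s_j\le C2^{-j}$. Truncating a longer chain therefore gives $r_n\le r_{n'}+C2^{-n}$ for $n'>n$. So $r=\lim r_n$ is continuous.

By \eqref{tpm}, \eqref{cs} and \eqref{thin}, $r(t_-)<0$. By \eqref{tpm} and \eqref{size}, the whole form is diagonally dominant at $t=t_+$, so $r(t_+)>0$. Choose $t$ with $r(t)=0$.

If $r_n(t)=0$, take a minimizing sequence. Since $z_0$ stays in a compact subset of $O_0$, $G(z_0,y_{n+1})$ is bounded below. Adding a small fixed amplitude at $y_{n+1}$ gives $r_{n+1}(t)<0$, a contradiction.
\end{proof}

Fix this $t$. By \eqref{coer}, $Q_n\ge c_n\sum_j\tau_js_j^2$ with $c_n>0$. Thus $\Psi_n$ has compact sublevel sets in $(0,\infty)^{n+1}\times\prod_jO_j$. We must keep its minimizers off the ends. For $j\ge2$, set
\[f_j=\sum_{i<j}\theta^{j-\bar\imath}s_i,\qquad\text{so that}\quad f_{j+1}=\theta(f_j+s_j).\]

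\begin{lemma}\label{chain}
There is $A=A(\rho)$ such that the following holds for large $R$. Suppose that, for each $2\le j\le n$, the pair $(s_j,z_j)$ minimizes $\Psi_n$ when the other pairs are fixed. Then $s_j\le C(f_j+1)$ for these $j$. If also $f_n\ge A$ and $Q_n\le n+s_0^2$, then, for $2\le j\le n$,
\[s_j\simeq f_j,\qquad f_{j+1}\le f_j/2,\qquad z_j\text{ is not on the end of }O_j.\]
\end{lemma}
\begin{proof}
\textbf{Step 1: Upper bounds.} Let $h_j=\sum_{i\ne j}\Gamma_{ij}s_i$, regarded as a function of $z_j$, and let $g_j=\sum_{i>j}\theta^{i-j}s_i$. Minimality in $s_j$ gives
\begin{equation}\label{EL}
\tau_js_j=h_j+\frac1{2s_j},\qquad\text{hence}\quad s_j\le C_1(f_j+g_j+1).
\end{equation}
We claim that $s_j\le4C_1(f_j+1)$. Suppose this holds for all $i>j$. For small $\theta$ we then have $f_{i+1}\le\frac12(f_i+1)$, so $f_i\le f_{j+1}+1$ for $i>j$. Therefore
\[g_j\le8C_1\theta(\theta f_j+\theta s_j+2),\]
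and \eqref{EL} gives the claim for $j$. Downward induction proves it for all $j$. It follows that $f_{j+1}\le C\theta(f_j+1)$ and $g_j\le C\theta(\theta f_j+1)$.

Assume now that $f_n\ge A\ge1/\theta$ and $Q_n\le n+s_0^2$. Then $f_j\ge2f_{j+1}$, $f_j\ge2^{n-j}A$, $s_j\le Cf_j$ and $g_j\le C\theta^2f_j$. By \eqref{EL} for $i\ge2$, and by \eqref{coer} for $i=0,1$,
\begin{equation}\label{ti}
s_i\sqrt{\tau_i}\le Cf_i\quad(i\ge2),\qquad s_i\sqrt{\tau_i}\le Cf_2/\theta\quad(i=0,1).
\end{equation}

\medskip\noindent\textbf{Step 2: Comparison with the half-space.} We prove by upward induction that $s_j\ge c_2f_j$, with $c_2=c_2(N)$ fixed below. Assume this for $2\le i<j$, so that $f_{i+1}\ge(1+c_2)\theta f_i$. Then the terms of $f_j$ with $\bar\imath<j-L$ add up to at most $(1+c_2)^{-L}f_j$, for every $L\ge1$. The terms with $\bar\imath=j-1$ add up to at least $cf_j$.

On $O_j$ put $h=\sum_{i<j}\Gamma^\HH_{ij}s_i\simeq f_j$ and $\mathcal W=h^2/\tau_j^\HH\simeq f_j^2$. We have $h_j\le h+C\theta^2f_j$ on $O_j$. At the test point, we estimate the terms with $\bar\imath\ge j-L$ by \eqref{cs}, \eqref{thin} and \eqref{ti}, and discard the others. This gives
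\[h_j(y_j)\ge h(y_j)-\big(C(1+c_2)^{-L}+C_{L,\rho}\,o_R(1)\big)f_j,\]
where $o_R(1)\to0$ as $R\to\infty$. Choose $L$ and then $R$, independently of $j$, $n$ and $t$, so that the bracket is at most $\theta^2$ and $\tau_j(y_j)\le(1+\theta^2)\tau_j^\HH(y_j)$.

The pair $(s_j,z_j)$ minimizes $\tau_js^2-2h_js-\log s$. Compare it with the point $y_j$ and the amplitude $h_j(y_j)/\tau_j(y_j)\ge1$. For large $A$ we get
\begin{equation}\label{opt}
\frac{h_j(z_j)^2}{\tau_j(z_j)}\ge\frac{h_j(y_j)^2}{\tau_j(y_j)}-\log(Cf_j)\ge(1-C\theta^2)\mathcal W(y_j).
\end{equation}
Since $h_j\le Cf_j$, \eqref{EL} and \eqref{opt} give $s_j\ge h_j(z_j)/\tau_j(z_j)\ge c_2f_j$. This constant comes only from \eqref{size} and Step 1, so the induction closes.

\medskip\noindent\textbf{Step 3: The ends.} By \eqref{opt}, $\mathcal W(z_j)\ge(1-C\rho^N)\mathcal W(y_j)$. If $\bar y$ is the reflection of $y$ in $\pa\HH$, then
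\[\pa_{x_1}G^\HH(x,y)=c\,(y^{(1)}-x_1)\big(|x-y|^{-N}-|x-\bar y|^{-N}\big),\]
where $y^{(1)}$ is the first coordinate of $y$. This is positive for $x\in O_j$ and $y\in O_i$ with $i<j$. It is at least $c\rho\,\ell_j^{-1}G^\HH(x,y)$ if $\bar\imath=j-1$. As $\tau^\HH$ depends only on $x_2$, we obtain
\[\ell_j\pa_{x_1}\log\mathcal W\ge c\rho,\qquad\ell_j|\pa_{x_2}\log\mathcal W|\le C\quad\text{on }O_j.\]
If $z_j$ were on the end, then $z_j-y_j=\ell_j(-\frac14,O(\rho^2))$. This would give $\log\mathcal W(z_j)-\log\mathcal W(y_j)\le-c\rho+C\rho^2$, a contradiction for small $\rho$.
\end{proof}

\begin{prop}\label{minim}
For infinitely many $k$, no minimizer of $\Psi_k$ has a point on an end.
\end{prop}
\begin{proof}
We first show that
\begin{equation}\label{quad}
\min\Psi_k\le-ck^2+Ck\qquad(k\ge2).
\end{equation}
Choose $n>k$ with $r_n\le\theta^{2k}$, and minimize $\Psi_n$ with $s_0=\sigma$ fixed. By homogeneity, $Q_n/\sigma^2\to r_n$ as $\sigma\to\infty$. Also $f_j\ge\theta^{j-1}\sigma$. So for large $\sigma$ all conclusions of Lemma \ref{chain} hold, and $Q_n\le2\theta^{2k}\sigma^2\le2f_{k+1}^2$.

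By \eqref{coer}, $s_j\le C\sigma$ for all $j$. Thus $Q_n\ge c\sigma^2-C\sigma s_1-C\theta\sigma^2$, which gives $s_1\ge c\sigma$. Together with Lemma \ref{chain}, this shows that $s_j\ge c\,2^{k-j}f_{k+1}$ for $0\le j\le k$. The chain truncated at $k$ satisfies
\[Q_k\le Q_n+2\sum_{i\le k<j}\Gamma_{ij}s_is_j\le Cf_{k+1}^2.\]
Dividing its amplitudes by $f_{k+1}$ proves \eqref{quad}.

If a minimizer of $\Psi_k$ has $f_k<A$, then $s_k\le C(A+1)$ and $h_k\le CA$. Deleting its last point gives $\min\Psi_{k-1}\le\min\Psi_k+C_A$. By \eqref{quad}, this cannot happen for all large $k$. So for infinitely many $k$, every minimizer has $f_k\ge A$. Scaling the amplitudes shows that a minimizer has $Q_k=(k+1)/2\le k$, and Lemma \ref{chain} applies.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}
Fix $k$ as in Proposition \ref{minim}. Let $\Lambda$ be a compact neighborhood of the set of minimizers of $\Psi_k$, contained in the interior of its domain. Then $\min_\Lambda\Psi_k<\min_{\pa\Lambda}\Psi_k$. We use the usual Lyapunov-Schmidt reduction \cite{R2,BLR,MP}, and give the steps because those papers assume a smooth boundary.

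Let $p_*=\frac{N+2}{N-2}$ and $p+1=\frac{2N}{N-2+\e}$. Now $U=V$ is the Aubin-Talenti function. Consider
\[I_\e(u)=\frac12\int_\Omega|\nabla u|^2-\frac1{p+1}\int_\Omega u_+^{p+1}\]
on the functions in $H_0^1(\Omega)$ that are $O(N-2)$-invariant. For a chain in $\Lambda$, define $m_j$ and $\mu_j$ by
\[m_j=A_1\mu_j^{\frac{N-2}2}=\Big(\frac{2E_0\e}{N-2}\Big)^{1/2}\ell_j^{\frac{N-2}2}s_j.\]
Let $U_j=\mu_j^{-(N-2)/2}U((\cdot-z_j)/\mu_j)$, let $PU_j$ be its projection on $H^1_0(\Omega)$, and put $W=\sum_jPU_j$. The maximum principle, which needs no smoothness, gives
\[PU_j=U_j-m_jH(\cdot,z_j)+O(\mu_j^{\frac{N+2}2})\quad\text{uniformly in }\Omega.\]
So near $z_j$ we have $W=U_j+R_j$, where
\[R_j=-m_jH(\cdot,z_j)+\sum_{i\ne j}m_iG(\cdot,z_i)+o(\sqrt\e)=O(\sqrt\e).\]
Since $U_j^{p_*-1}\to0$ in $L^{2N/(N+2)}(\Omega)$, the Sobolev inequality yields
\[\|I_\e'(W)\|\le C\Big\|\sum_jU_j^{p_*}-W^p\Big\|_{L^{2N/(N+2)}(\Omega)}=o(\sqrt\e).\]

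Let $\mathcal T$ be spanned by the normalized derivatives of the $PU_j$ with respect to $\mu_j$ and $z_j\in\R^2$. The compression of $I''_\e(W)$ to $\mathcal T^\perp$ is uniformly invertible. Otherwise there are unit vectors $\phi\in\mathcal T^\perp$ whose images tend to $0$. As $I_\e''(W)$ tends to $0$ on $\mathcal T$, we have $I''_\e(W)\phi\to0$. The weak limit of $\phi$ rescaled at $z_j$ is then an invariant solution of the linearized equation at $U$, orthogonal to all invariant derivatives of $U$. It vanishes by the nondegeneracy of $U$ \cite{R2}. Hence $\int W^{p-1}\phi^2\to0$, and so $\|\phi\|\to0$, a contradiction.

The contraction principle now gives $\phi\in\mathcal T^\perp$, of class $C^1$ in the parameters, with $\|\phi\|=o(\sqrt\e)$ and $I'_\e(W+\phi)=0$ on $\mathcal T^\perp$. The Gram matrix of the generators of $\mathcal T$ is almost diagonal and $\phi\to0$. Therefore a critical point of $I_\e(W+\phi)$ in the parameters is a critical point of $I_\e$.

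We have $I_\e(W+\phi)=I_\e(W)+o(\e)$. At the exponent $p_*$, Taylor expansion shows that the energy of $W$ is a constant plus
\[-\frac12\sum_j\int U_j^{p_*}R_j+o(\e)=\frac{E_0\e}{N-2}Q_k+o(\e),\]
where each integral is taken near $z_j$. Changing $p_*$ to $p$ adds $-\frac12E_0\e\sum_j\log\mu_j+o(\e)$, up to a term depending only on $\e$. Thus, uniformly on $\Lambda$,
\[I_\e(W+\phi)=C(\e)+\frac{E_0\e}{N-2}\Psi_k+o(\e).\]
For small $\e$ this function has an interior minimum in $\Lambda$. By symmetric criticality, $u=W+\phi$ is a weak solution of $-\Delta u=u_+^p$. It is positive, and it is continuous up to the boundary because $p$ is subcritical and $\Omega$ is Lipschitz.

As $\e\to0$ along a subsequence, $u^{p+1}dx\rightharpoonup E_0\sum_{j=0}^k\delta_{z_j}$, where $|z_k|\le2\rho^{k-1}<1/(k+1)$. This proves the first assertion, with $k+1$ in place of $k$. Choosing a sufficiently small $\e$ for each such $k$ proves the second. \qed

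\end{document}
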